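\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Questions}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\title[The Grunwald--Wang defect]{The Grunwald--Wang defect over finitely generated fields}
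\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\small{\sc Abstract.} Over a number field, the obstruction to approximating finitely many local cyclic extensions by a global one has order at most 2. Harari and Szamuely showed that it can be infinite over a suitable field of infinite transcendence degree. We show that this already happens over $\Q(t)$, at a single discrete valuation, and we determine exactly the finitely generated fields over which the obstruction is always finite, or bounded. We also treat arbitrary finite Galois modules. Unless the vanishing criterion of Colliot-Th\'el\`ene and Sansuc applies, the obstruction is unbounded in transcendence degree at least 2 over a global field, and infinite at some valuation in transcendence degree at least 3. Both bounds are optimal. The main arithmetic input concerns Mordell--Weil groups of elliptic curves.}

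\section{Introduction}

Let $K$ be a field and $M$ a finite \'etale commutative $K$-group scheme of order prime to the characteristic. In characteristic 0 we also allow $M$ to be any group of multiplicative type. For a finite set $T$ of pairwise inequivalent discrete valuations of $K$, the {\em defect} is the group
$$
\Delta(K,T,M):=\Coker\Big(H^1(K,M)\to\prod_{v\in T}H^1(K_v,M)\Big),
$$
where $K_v$ denotes the completion at $v$.

Take first $M=\Z/n\Z$, and let $2^r$ be the 2-part of $n$. Call a field {\em special} (for $n$) if adjoining $\mu_{2^r}$ to it gives a non-cyclic extension. For a number field $K$, the Grunwald--Wang theorem says that the defect has order at most 2 and vanishes unless $K$ is special (\cite{nsw}, Section 9.2). Wang \cite{wang} found the first nonzero example. Versions for arbitrary valued fields are due to Miki \cite{miki}, Saltman \cite{saltman} and Lorenz--Roquette \cite{lr}.

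For general $M$, Colliot-Th\'el\`ene and Sansuc \cite{ctsja} attach to $M$ a flasque torus $F$, recalled in Section \ref{prelim}. The defect always vanishes if $F$ is a direct factor of a quasi-trivial torus. If $F$ is not such a factor, we say that $M$ is {\em in the special case} over $K$. For $M=\Z/n\Z$ this means that $K$ is special (see Lemma \ref{cyclo}). Harari and Szamuely raised the following problem in (\cite{hs}, Questions 1.1).

\begin{ques}\label{ques}
Is $\Delta(K,T,M)$ finite? If so, does its order stay bounded as $T$ varies?
\end{ques}

They gave negative answers with $M=\Z/8\Z$, $K=k(t)$ and $T$ a set of points of ${\bf P}^1_k$. For a certain field $k$ of infinite transcendence degree the defect is infinite at any two rational points (\cite{hs}, Theorem 1.2). For $k$ finitely generated over $\Q$ it is finite at every finite set of closed points, but for $k=\Q$ it is unbounded (\cite{hs}, Theorem 1.3 and Section 4).

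Our first theorem shows that infinite defect does occur over finitely generated fields, and settles Questions \ref{ques} for $\Z/n\Z$ over all of them. Number fields are covered by the classical theorem, and fields of positive characteristic are never special. Call a finitely generated extension of $\Q$ {\em locally special} if it embeds in a special finite extension of $\Q_2$.

\begin{theo}\label{cyclic}
Let $K$ be a finitely generated extension of $\Q$ of transcendence degree $d\geq 1$ which is special for $n$.
\begin{enumerate}
\item If $K$ is locally special, or if $d\geq 3$, there is a discrete valuation $v$ of $K$ such that $\Delta(K,\{v\},\Z/n\Z)$ is infinite.
\item If $K$ is not locally special and $d=2$, the groups $\Delta(K,T,\Z/n\Z)$ are all finite, but their orders are unbounded.
\item If $K$ is not locally special and $d=1$, they are all trivial.
\end{enumerate}
\end{theo}

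For $K=\Q(t)$ and $n=8$ one can take for $v$ the Gauss extension of the 2-adic valuation (Example \ref{gauss}). On the other hand, $\Q(\sqrt 7)(t_1,\dots,t_d)$ is special for $n=8$ but not locally special, because $-7$ is a square in $\Q_2$.

For the latter fields no variant of Wang's 2-adic example is available. The defect then has a global origin, and the construction that produces it works for every $M$.

\begin{theo}\label{main}
Let $X$ be a smooth integral variety of dimension $d$ over a global field $k$, and let $M$ be in the special case over $K=k(X)$.
\begin{enumerate}
\item If $d\geq 2$, then for every $N$ there are infinitely many prime divisors $v$ on $X$ with $|\Delta(K,\{v\},M)|\geq N$.
\item If $d\geq 3$, there is a discrete valuation $v$ of $K$, trivial on $k$, such that $\Delta(K,\{v\},M)$ is infinite.
\end{enumerate}
\end{theo}

Here $M$ need not be defined over $k$. By Theorem \ref{cyclic}, neither bound on $d$ can be lowered. Part (1) shows that for $d\geq 2$ the sufficient condition of Colliot-Th\'el\`ene and Sansuc is also necessary for the Grunwald--Wang theorem to hold over the given field $K$. It has the following consequence.

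\begin{cor}\label{tori}
Let $K$ be finitely generated of transcendence degree at least $2$ over $\Q$. A $K$-torus satisfies weak approximation for all finite sets of discrete valuations if and only if it is retract rational.
\end{cor}

If $M$ is defined over a number field $k$, we also determine for every $d$ when valuations trivial on $k$ can give an infinite defect (Proposition \ref{geometric}). For general $M$ and $d\leq 2$ we do not treat the other valuations.

Section \ref{general} constructs the valuations, and Section \ref{global} supplies the arithmetic needed for Theorem \ref{main}. Theorem \ref{cyclic} is proved in Section \ref{cyc}.

\section{Preliminaries}\label{prelim}

By (\cite{ctsja}, Proposition 1.3) the group $M$ has a {\em flasque resolution}
$$
1\to M\to F\to P\to 1.
$$
Here $F$ and $P$ are tori split by a finite Galois extension with group $G$, the character lattice of $P$ is a permutation lattice ($P$ is {\em quasi-trivial}), and the cocharacter lattice of $F$ has trivial $H^1$ for all subgroups of $G$ ($F$ is {\em flasque}). We write $\Lambda$ for the character lattice of $F$. The torus $F$ is unique up to quasi-trivial factors. For an extension $E|K$, the group $H^1(E,F)$ therefore depends only on $M_E$; it is killed by $|G|$. By (\cite{hs}, Lemma 2.1), which goes back to (\cite{ctsja}, Proposition 8.4),
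\begin{equation}\label{key}
\Delta(K,T,M)\cong\Coker\Big(H^1(K,F)\to\prod_{v\in T}H^1(K_v,F)\Big).
\end{equation}

We use the following standard facts on a flasque torus $F$ over a field $E$, with $G$ and $\Lambda$ as above. Denote by $H^2_{\rm cyc}(G,\Lambda)$ the group of classes in $H^2(G,\Lambda)$ that vanish on all cyclic subgroups.

\begin{itemize}
\item[(A)] If $E$ is finitely generated, $H^1(E,F)$ is finite (\cite{requ}, Th\'eor\`eme 1).
\item[(B)] If $G$ is cyclic, $F$ is a direct factor of a quasi-trivial torus, so $H^1(E,F)=0$ (\cite{endomiy}, Theorem 1.5).
\item[(C)] We have $H^1(E,F)\cong H^1(E(t),F)$ (\cite{ctsja}, Corollary 2.6). If $E$ is complete discretely valued with residue field $\kappa$ and $F$ splits over an unramified extension, then $H^1(E,F)\cong H^1(\kappa,F)$ (see the proof of \cite{hs}, Theorem 3.1). Unramified always includes separability of the residue extension.
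\item[(D)] If $E$ is a nonarchimedean local field, $H^1(E,F)$ is dual to $H^1(G,\Lambda)$. If $E$ is global, the map $H^1(E,F)\to\bigoplus_w H^1(E_w,F)$ has kernel of order at most $|H^2_{\rm cyc}(G,\Lambda)|$ and cokernel of order at most $|H^1(G,\Lambda)|$. This is Tate--Nakayama duality (\cite{nsw}, Section 3.1) combined with Chebotarev's theorem.
\end{itemize}

The first lemma detects the special case at a finite level. It is a form of a classical argument of Maranda.

\begin{lemma}\label{maranda}
If $M$ is in the special case, there are a prime $p\neq{\rm char}\,K$ and a power $m$ of $p$ such that the projection $\Lambda\to\Lambda/m\Lambda$ does not factor through a permutation $G$-lattice.
\end{lemma}

\begin{proof}
The integers $c$ such that $c\cdot{\rm id}_\Lambda$ factors through a permutation lattice form an ideal $I$, and $I\neq\Z$ by assumption. Choose $p$ with $I\subset p\Z$. If $M$ is finite, then $|M|\in I$, as the character lattice of $P$ has index $|M|$ in $\Lambda$. Thus $p\neq{\rm char}\,K$.

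Let $p^a$ be the $p$-part of $|G|$ and $m=p^{a+1}$. Suppose the projection is a composite $\Lambda\xrightarrow{\alpha}\Pi\xrightarrow{\beta}\Lambda/m\Lambda$ with $\Pi$ a permutation lattice. The obstruction $\delta\in\Ext^1_G(\Pi,\Lambda)$ to lifting $\beta$ to $\Lambda$ is killed by $m$ and by $|G|$. The obstruction to lifting $\beta$ mod $p$ is $p^a\delta=0$. So there is a $G$-map $\beta':\Pi\to\Lambda$ with $\beta'\alpha\equiv{\rm id}$ mod $p$. Then $\det(\beta'\alpha)$ lies in $I$ and is prime to $p$, a contradiction.
\end{proof}

\begin{lemma}\label{divisor}
Let $E'|E$ be a finite separable extension of infinite fields, $C'$ a geometrically integral projective curve over $E'$, and $f:C'\to C$ a finite morphism of $E$-schemes. Every very ample line bundle on $C'$ has a section whose zero scheme is finite \'etale over $E$, avoids a given finite set of closed points, and is embedded in $C$ by $f$.
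\end{lemma}

\begin{proof}
View the space of sections as an affine space over $E$. Over an algebraic closure of $E$, the scheme $C'$ is a disjoint union of integral curves. By Bertini's theorem the zero scheme of a general section is finite, reduced and avoids the given points. The pairs of distinct points with the same image under $f$ form a scheme of dimension at most 1, and vanishing on such a pair imposes two independent conditions. Hence $f$ is injective on the zeros of a general section. As $E$ is infinite, some section defined over $E$ has all these properties.
\end{proof}

\begin{lemma}\label{points}
Let $X$ be a smooth integral variety over a number field $k$, and $\cK\supset k$ a complete discretely valued field with $X(\cK)\neq\emptyset$. Then $k(X)$ embeds in $\cK$ over $k$. Moreover $X(\cK_0)\neq\emptyset$ for every dense subfield $\cK_0$ that is algebraically closed in $\cK$.
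\end{lemma}

\begin{proof}
Take \'etale coordinates near a $\cK$-point. By the implicit function theorem, their values on $\cK$-points fill a nonempty open subset of $\cK^{\dim X}$. This set contains a point with algebraically independent coordinates, since balls are uncountable. It also contains a point with coordinates in $\cK_0$.
\end{proof}

\section{The general construction}\label{general}

In this section $X$ is a smooth integral variety of dimension $d$ over a global field $k$, with function field $K$. Let $F$ be a flasque torus over $X$, split by a finite \'etale Galois cover $Y\to X$ with group $G$. Fix a closed point $x$ with $k(x)|k$ separable. We show how a single field over which the fibre $F_x$ has infinite cohomology gives rise to valuations of $K$.

\begin{theo}\label{construction}
Suppose that $H^1(\kappa,F_x)$ is infinite for some separable algebraic extension $\kappa$ of $k(x)(t_1,\dots,t_j)$, where $j\geq 0$.
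\begin{enumerate}
\item If $d\geq j+1$, then for every $N$ there are infinitely many prime divisors $v$ on $X$ with $|H^1(K_v,F)|\geq N$.
\item If $d\geq j+2$, then $H^1(K_v,F)$ is infinite for some discrete valuation $v$ of $K$ trivial on $k$.
\end{enumerate}
\end{theo}

The use of power series to prescribe the residue field in (2) is classical; see \cite{kuhlmann} for much more general results.

\begin{proof}
By (C) we may adjoin variables to $\kappa$, and so assume $d=j+1$ in (1) and $d=j+2$ in (2). Let $u_0,\dots,u_{d-1}$ be regular parameters at $x$. They form a separating transcendence basis of $K|k$, and the completed local ring at $x$ is $k(x)[[u_0,\dots,u_{d-1}]]$. Over this ring $Y$ is isomorphic to the constant cover $Y_x$, hence $F$ to the constant torus $F_x$. If we substitute for the $u_i$ elements of $s\kappa[[s]]$ that are algebraically independent over $k$, we obtain an embedding $K\subset\kappa((s))$.

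We begin with (2). Since $\kappa$ is countable, there is a series $h\in s\kappa[[s]]$ which is transcendental over $\kappa(s)$ and has every element of $\kappa$ among its coefficients. Substitute
$$
u_0=s,\qquad u_i=t_is\quad(1\leq i\leq j),\qquad u_{j+1}=h.
$$
Let $v$ be the restriction of the $s$-adic valuation to $K$, and $\kappa'\subset\kappa$ its residue field. The field $K$ contains $s$ and $k(t_1,\dots,t_j)$, and $\kappa'$ is separable algebraic over the latter. By Hensel's lemma the closure $K_v$ of $K$ contains the constant series with values in $\kappa'$. Thus $K_v=\kappa'((s))$. As $h\in K$, we get $\kappa'=\kappa$. By (C), $H^1(K_v,F)\cong H^1(\kappa,F_x)$ is infinite.

For (1), choose a prime $p$ for which the $p$-primary part $H^1(\kappa,F_x)\{p\}$ is infinite. There is a finite extension $E$ of $k(x)(t_1,\dots,t_j)$ in $\kappa$ with $|H^1(E,F_x)\{p\}|\geq N$. The substitution $u_0=s$, $u_i=t_is$ embeds $K$ in $E((s))$, and $K$ contains $K_0=k(t_1,\dots,t_j)$. The $G$-torsors $Y$ and $Y_x$ are isomorphic over $E((s))$. They are therefore isomorphic over a finite separable extension $K'$ of $KE$ inside $E((s))$.

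Let $C'$ and $C$ be the regular projective curves attached to $K'|E$ and $K|K_0$. The curve $C'$ is geometrically integral, and the $s$-adic valuation gives it an $E$-point. So it has a very ample line bundle of degree prime to $p$. Apply Lemma \ref{divisor} to $C'\to C$. Each divisor it provides contains a closed point of degree prime to $p$. We find in this way infinitely many closed points $v'\in C'$ such that $C'\to C$ is \'etale at $v'$, the residue field $E'$ of $v'$ is separable of degree prime to $p$ over $E$, and $E'$ is also the residue field of the image $v\in C$. Then $K_v=K'_{v'}$ is isomorphic over $E$ to a Laurent series field over $E'$. Hence
$$
H^1(K_v,F)\cong H^1(E',F_x)\supset H^1(E,F_x)\{p\}
$$
by (C) and restriction--corestriction. Finally, a dense open subset of $C$ is the generic fibre of the rational map $(t_1,\dots,t_j)$ on $X$. So all but finitely many closed points of $C$ are prime divisors on $X$.
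\end{proof}

\section{Global base fields}\label{global}

A torus that is not a direct factor of a quasi-trivial one has nonzero $H^1$ over some extension field (\cite{ctsja}, Proposition 7.4). That argument uses a generic torsor and gives no uniform bound on the transcendence degree. Over a global field, one variable turns out to be enough.

Let $L|k$ be a finite Galois extension of global fields with group $G$, and $F$ a flasque $k$-torus split by $L$, with character lattice $\Lambda\neq 0$. Let $m>1$ be a power of a prime $p\neq{\rm char}\,k$.

\begin{theo}\label{onevariable}
If $\Lambda\to\Lambda/m\Lambda$ does not factor through a permutation lattice, then $H^1(\kappa,F)$ is infinite for some separable algebraic extension $\kappa$ of $k(t)$.
\end{theo}

We deduce this from the following statement.

\begin{prop}\label{mw}
There are an elliptic curve $\cE$ over $k$ and a finite \'etale $k$-algebra $R$ such that $\Lambda\to\Lambda/m\Lambda$ factors through the $G$-module $\cE(R\otimes_kL)$.
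\end{prop}

Embedding $\Lambda$ in a Mordell--Weil group is easy; the difficulty is to map the unknown extra points back to $\Lambda/m\Lambda$. We do so by taking traces from an extension ramified at well chosen primes. Extensions with prescribed local behaviour are used in a related way by Clark and Sharif \cite{cs} to enlarge Tate--Shafarevich groups.

Two lemmas are needed. The first rests on the Kummer theory of Bashmakov and Ribet \cite{ribet}. Similar statements over number fields are in \cite{pink} and \cite{perucca}.

\begin{lemma}\label{kummer}
Let $\cE$ be an elliptic curve over $L$ with $\cE(L)[p]=0$ whose $j$-invariant is non-integral at some finite place. Put $\Gamma=\cE(L)\otimes\Z_p$. For every homomorphism $\lambda:\Gamma\to\Z/m\Z$ there are infinitely many primes $\fq$ of $L$ such that the reduction map $\Gamma\to\cE(\F_\fq)\otimes\Z_p$ has the same kernel as $\lambda$.
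\end{lemma}

\begin{proof}
Let $T_p$ be the Tate module of $\cE$ and $V_p=T_p\otimes\Q$. By the Mordell--Weil theorem $\Gamma$ is free of finite rank over $\Z_p$, and it embeds in $H^1(L,T_p)$. Choose points of $\cE(L)$ forming a basis of $\Gamma$, and compatible $p$-power division points of them. The Galois action gives a homomorphism
$$
\rho=(\rho_1,\rho_2):\Gal(L^{\rm sep}|L)\to\Hom(\Gamma,T_p)\rtimes\GL(T_p).
$$
The image $H$ of $\rho_2$ is open, by Serre (\cite{serre}, IV.2.2) for number fields and by Igusa \cite{igusa} for function fields.

The $\Q_p$-span of $\rho_1(\ker\rho_2)$ is stable under $H$, hence under ${\rm End}(V_p)$. So it consists of all maps $\Gamma\to V_p$ vanishing on some submodule $\Gamma'$. The class in $H^1(L,V_p)$ of an element of $\Gamma'$ comes from $H^1(H,V_p)$. This group vanishes because $H$ contains a scalar different from 1. Thus $\Gamma'=0$, and $\rho$ has open image.

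Lift $\lambda$ to $\tilde\lambda:\Gamma\to\Z_p$ and pick $\epsilon\in T_p\setminus pT_p$. For large $b$ the element $(p^b\tilde\lambda\epsilon,\,1+p^bm)$ lies in the image of $\rho$. By Chebotarev's theorem it is congruent modulo $p^{b+1}m$ to the image of a Frobenius element at infinitely many primes $\fq\nmid p$ of good reduction. For these, the Kummer map embeds $\cE(\F_\fq)\otimes\Z_p$ in $H^1(\F_\fq,T_p)=T_p/p^bmT_p$. It sends the reduction of $\gamma\in\Gamma$ to $p^b\tilde\lambda(\gamma)\epsilon$, which is zero exactly when $\lambda(\gamma)=0$.
\end{proof}

\begin{lemma}\label{moving}
Let $A$ be an abelian variety over $k$, $\Sigma$ a finite set of finite places, and $e\geq 1$ an integer invertible in $k$. Let $(a_\nu)$ be a sequence of nonzero points of $A(k)$ that tends to $0$ in $A(k_q)$ for all $q\in\Sigma$. Then some $a_\nu$ is the trace of a point of $A(R)$, where $R$ is a finite \'etale $k$-algebra whose ramification indices above $\Sigma$ are all divisible by $e$.
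\end{lemma}

\begin{proof}
We may assume $\Sigma\neq\emptyset$. We shall use the following remark twice. Let $\mathcal V\to B$ be a vector bundle over a $k$-variety. Suppose that $b_\nu\in B(k)$ tends to $b_q\in B(k_q)$ for each $q\in\Sigma$, and let $c_q\in\mathcal V(k_q)$ lie above $b_q$. Then the $b_\nu$ have lifts in $\mathcal V(k)$ tending to $c_q$ for each $q$. Indeed, a local trivialization gives such lifts over each $k_q$, and weak approximation holds in the fibres.

Let $B$ be the blow-up of $A$ at $0$. Its points $b$ parametrize the subschemes $Z_b\subset A$ of length 2 that contain $0$. By compactness we may pass to a subsequence for which $a_\nu$ converges in each $B(k_q)$, to a point $b_q$ above $0$. Embed $A$ in a projective space. Let $\mathcal V\to B$ be the bundle of $(\dim A-1)$-tuples of forms of a fixed large degree vanishing on $Z_b$. Let $U\subset\mathcal V$ be the open set of tuples that cut out a smooth curve on $A$; such a curve is geometrically connected. As $Z_b$ is finite of embedding dimension at most 1, the Bertini theorem of \cite{ak} gives a point $c_q\in U(k_q)$ above $b_q$.

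The universal curve $\mathcal C\to U$, of genus $g$ say, has two sections: the origin $0$, and the section $a$ given by $U\to B\to A$. Put $N=e(2g+1)$. The spaces of sections of $\calo((N-1)[0]+[a])$ on the fibres form a vector bundle $\mathcal W\to U$.

On the fibre $C_q$ above $c_q$ we have $a=0$. Let $k'_q|k_q$ be totally ramified of degree $e$. Apply Lemma \ref{divisor} to $C_q\times_{k_q}k_q'\to C_q$ and $\calo((2g+1)[0])$, and push the divisor forward. We obtain an \'etale divisor $D_q\sim N[0]$ on $C_q$ whose residue fields all contain $k'_q$. It is the zero scheme of some $w_q\in\mathcal W(k_q)$.

By the remark, for large $\nu$ the $a_\nu$ lift to points $w_\nu\in\mathcal W(k)$ tending to $w_q$ for all $q$. Over a Zariski neighbourhood of $w_q$ the zero schemes form a finite \'etale cover. The isomorphism class of its fibres is locally constant on $k_q$-points. So for large $\nu$ the zero scheme $\Spec R\subset A$ of $w_\nu$ is \'etale and becomes isomorphic to $D_q$ over $k_q$. It is linearly equivalent to $(N-1)[0]+[a_\nu]$ on a smooth curve in $A$. Hence its geometric points have sum $a_\nu$.
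\end{proof}

\begin{proof}[Proof of Proposition \ref{mw}]
Take a finite place $w\nmid p$ of $k$ that splits completely in $L$. There is an elliptic curve over $\F_w$ with exactly $|\F_w|$ points (\cite{waterhouse}, Theorem 4.1). By weak approximation it is the reduction of a curve $\cE$ over $k$ whose $j$-invariant is non-integral at another finite place. Then $\cE(L)[p]=0$. Let $A$ be the twist of a power of $\cE$ (see \cite{mrs}) such that
$$
A(R)=\Hom_G(\Lambda,\cE(R\otimes_kL))
$$
for all $k$-algebras $R$.

\smallskip
{\em Step 1: embedding $\Lambda$.} Put $L_1=L(\cE[p])$. Multiplication by $p$ followed by the projection is a connected finite \'etale cover $A_{L_1}\to A$. By Hilbert's irreducibility theorem, its fibre is connected above some closed point $\phi$ whose residue field $k_1$ is separable over $k$. In particular $k_1$ is linearly disjoint from $L_1$. Thus $\Gal(k_1L|k_1)=G$ and $\cE(k_1L)[p]=0$.

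For $\xi\in\Lambda\setminus p\Lambda$, evaluation at $\xi$ is a homomorphism $A_L\to\cE_L$ which is onto on $p$-torsion. It maps the connected $k_1L$-scheme $[p]^{-1}(\phi)$ onto $[p]^{-1}(\phi(\xi))$. The latter is then connected of degree $p^2$, so $\phi(\xi)\notin p\,\cE(k_1L)$.

We may replace $L|k$ by $k_1L|k_1$. We then have $\phi\in A(k)$ inducing an injection $\Lambda/p\Lambda\to\Gamma/p\Gamma$, where $\Gamma=\cE(L)\otimes\Z_p$ is torsion free. Therefore $\phi$ induces an isomorphism of $G$-modules
$$
\Lambda/m\Lambda\cong\Gamma_0/m\Gamma,\qquad\text{where }\Gamma_0:=\phi(\Lambda)+m\Gamma.
$$

{\em Step 2: choosing the primes.} The group $\Gamma_0$ is the common kernel of finitely many homomorphisms $\Gamma\to\Z/m\Z$. By Lemma \ref{kummer} it is the common kernel of the reduction maps at finitely many primes of $L$. We may take these to lie above a set $\Sigma$ of places of $k$ that do not divide $p$, are unramified in $L$, and are of good reduction for $\cE$. Since $\Gamma_0$ is stable under $G$,
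\begin{equation}\label{gamma0}
\Gamma_0=\ker\Big(\Gamma\to\prod_{q\in\Sigma}\prod_{\fq|q}\cE(\F_\fq)\otimes\Z_p\Big).
\end{equation}
Let $e$ be a power of $p$ that kills the target.

The $p$-primary component of the profinite group $\cE(L_\fq)$ is $\cE(\F_\fq)\otimes\Z_p$. So (\ref{gamma0}) shows that $\phi$ has trivial $p$-primary component in $A(k_q)$ for $q\in\Sigma$. Choose integers $c_\nu\equiv 1$ mod $m$, with $c_\nu$ divisible by all positive integers up to $\nu$ that are prime to $p$. The points $c_\nu\phi$ are nonzero and tend to $0$ in each $A(k_q)$.

\smallskip
{\em Step 3: taking traces.} Lemma \ref{moving} gives $R$ and a $G$-map $\psi:\Lambda\to\cE(R\otimes_kL)$ whose composite with the $G$-map $\Tr:\cE(R\otimes_kL)\to\cE(L)$ is some $c_\nu\phi$. Let $\fq$ lie above $\Sigma$. For an extension of $L_\fq$ with ramification index $e'$, the reduction of the trace of a point is $e'$ times the trace of its reduction. The ramification indices of $R\otimes_kL$ above $\fq$ are divisible by $e$. By (\ref{gamma0}), the image of $\Tr$ in $\Gamma$ therefore lies in $\Gamma_0$. The composite
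$$
\Lambda\xrightarrow{\psi}\cE(R\otimes_kL)\xrightarrow{\Tr}\Gamma_0/m\Gamma\cong\Lambda/m\Lambda
$$
is the projection, because $c_\nu\equiv1$ mod $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onevariable}]
Take $\cE$, $R$ and $\psi$ as above. For a field factor $k'$ of $R$ put $L'=k'\otimes_kL$, and consider the exact sequence of $G$-modules
$$
0\to L'(\cE)^\times/L'^\times\to\Div\cE_{L'}\to\Pic\cE_{L'}\to0.
$$
The leading coefficient at the origin, for a local parameter defined over $k$, is an equivariant retraction $L'(\cE)^\times\to L'^\times$. Together with Hilbert's Theorem 90, this gives
$$
\Ext^1_G(\Lambda,L'(\cE)^\times/L'^\times)\cong H^1(k'(\cE),F)/H^1(k',F).
$$
Suppose this group has trivial $p$-primary part for every $k'$. View $\psi$ as a map to $\Pic^0\cE_{R\otimes L}$. Then $c\psi$ lifts to $\Div\cE_{R\otimes L}$ for some integer $c\equiv 1$ mod $m$. The lift lands in a permutation sublattice of finite rank, and the summation map $\Div\cE_{R\otimes L}\to\cE(R\otimes_kL)$ recovers $c\psi$. So $\Lambda\to\Lambda/m\Lambda$ factors through a permutation lattice, contrary to the assumption. We may thus fix $k'$ for which the $p$-primary part is nonzero.

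For each prime $\ell$ different from $p$ and the characteristic, choose a function on $\cE$ with polar divisor $\ell[0]$. It makes $k'(\cE)$ a separable extension $K_\ell$ of $k'(t)$ of degree $\ell$. Let $W_\ell$ be the kernel of the corestriction $H^1(K_\ell,F)\{p\}\to H^1(k'(t),F)\{p\}$. It is a complement to the image of restriction, so $W_\ell\neq0$ by (C).

The fields $K_\ell$ have coprime degrees and are therefore linearly disjoint over $k'(t)$. Consider a compositum of finitely many of them, including $K_\ell$ and $K_{\ell'}$. Restriction to this compositum followed by corestriction to $K_\ell$ acts on $W_\ell$ as multiplication by an integer prime to $p$. If $\ell'\neq\ell$, the corresponding map on $W_{\ell'}$ is zero, because it factors through the corestriction from $K_{\ell'}$ to $k'(t)$. Hence $\bigoplus_\ell W_\ell$ injects into $H^1(\kappa,F)$, where $\kappa$ is the compositum of all the $K_\ell$.
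\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After shrinking $X$, the torus $F$ extends to a torus over $X$ split by a connected \'etale Galois cover $Y$. By Hilbert's irreducibility theorem there is a closed point $x$, with separable residue field, such that $Y_x$ is connected. Then $F_x$ is given by the same $G$-lattice as $F$. By Lemma \ref{maranda} and Theorem \ref{onevariable}, the hypothesis of Theorem \ref{construction} holds with $j=1$. We conclude by (\ref{key}), since $H^1(K,F)$ is finite by (A).
\end{proof}

\begin{proof}[Proof of Corollary \ref{tori}]
A torus $S$ fits in a sequence $1\to F\to P\to S\to1$ with $F$ flasque and $P$ quasi-trivial. It is retract rational if and only if $F$ is a direct factor of a quasi-trivial torus (\cite{ctsja}, Proposition 7.4). The image of $\prod_{v\in T}P(K_v)$ in $\prod_{v\in T}S(K_v)$ is open and lies in the closure of $S(K)$. So the quotient by that closure is $\Delta(K,T,F)$. Apply Theorem \ref{main} with $M=F$.
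\end{proof}

Below we use Abhyankar's inequality in the following form (\cite{bourbaki}, VI.10.3). Let $K$ be finitely generated of transcendence degree $d$ over $\Q$. The residue field of a discrete valuation of $K$ has transcendence degree at most $d-1$ over $\Q$, or at most $d$ over a finite field. In case of equality it is finitely generated.

\begin{prop}\label{geometric}
In the setting of Theorem \ref{main}, assume that $k$ is a number field and that $M$ and $F$ are defined over $k$. Then $\Delta(K,T,M)$ is infinite for some finite set $T$ of discrete valuations trivial on $k$ if and only if either $d\geq3$, or $d=2$ and $K$ embeds in a nonarchimedean local field $\Omega$ with $H^1(\Omega,F)\neq0$.
\end{prop}

\begin{proof}
If $v$ is trivial on $k$ with residue field $\kappa$, then $H^1(K_v,F)\cong H^1(\kappa,F)$. By (A) and Theorem \ref{main}, only the case $d=2$ needs an argument.

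Suppose $\Omega$ exists. By Lemma \ref{points} there is a closed point $x$ with $k(x)\subset\Omega$. Choose a number field $k_1\supset k(x)$ dense in $\Omega$. Let $\kappa$ be its maximal algebraic extension in which the induced place splits completely; it has infinite degree. For $k'\subset\kappa$ of degree $N$ over $k_1$, the map $H^1(k',F)\to H^1(\Omega,F)^N$ factors through $H^1(\kappa,F)$. By (D) its cokernel has order bounded independently of $k'$. So $H^1(\kappa,F)$ is infinite, and Theorem \ref{construction} (2) applies with $j=0$.

Suppose there is no such $\Omega$. By (A) we need only consider $v$ whose residue field $\kappa$ is algebraic over $k$. A smooth proper model of $K$ has a point over $\kappa$, hence over every large number field $k'\subset\kappa$. By Lemma \ref{points}, and by (B) at the infinite places, $H^1(k'_w,F)=0$ for all $w$. Now (D) and passage to the limit give
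\begin{equation}\label{bound}
|H^1(\kappa,F)|\leq\max_{H\subset G}|H^2_{\rm cyc}(H,\Lambda)|,
\end{equation}
so the defect is finite.
\end{proof}

\begin{rema}\rm
The field $k$ in (\cite{hs}, Theorem 1.2) comes from (\cite{6auth}, Section 8). By (\cite{hs}, Theorem 3.1), any field of characteristic 0 with $H^1(k,F)$ infinite will do. For $\Z/8\Z$, the proof above shows that one may take the field of totally 2-adic algebraic numbers. For any $M$ in the special case over a number field, Theorem \ref{onevariable} provides such a field of transcendence degree 1.
\end{rema}

\section{Cyclic groups}\label{cyc}

We now take $M=\Z/n\Z$ in characteristic 0. Each factor of odd prime power order becomes diagonalizable over a cyclic extension. By (B) we may therefore assume $n=2^r$, and $H^1(E,F)=0$ unless $E$ is special.

Let $E$ be special and $G=\Gal(E(\mu_n)|E)\subset(\Z/n\Z)^\times$. Then $G=\langle\tau\rangle\times\langle\sigma\rangle$, where $\tau=-1$ and $\sigma=1+2^s$ with $2\leq s<r$. In particular $G$ contains the 2-torsion subgroup $V\cong(\Z/2\Z)^2$ of $(\Z/n\Z)^\times$. Krashen and Neftin (\cite{kn}, Theorem 1.1) computed $H^1(E,F)$ as a quotient of a relative Brauer group. We need the following related facts.

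\begin{lemma}\label{cyclo}
There is a flasque resolution of $\Z/n\Z$, split by $E(\mu_n)$, with the following properties.
\begin{enumerate}
\item $H^1(G,\Lambda)\cong\Z/2\Z$. In particular $\Z/n\Z$ is in the special case over $E$.
\item $H^2_{\rm cyc}(H,\Lambda)=0$ for every subgroup $H\subset G$.
\item Suppose $G=V$, and let $E_1,E_2,E_3$ be the quadratic subextensions of $E(\mu_n)|E$. For every extension $E'|E$,
$$
H^1(E',F)\cong\ker\Big(\Br E'\to\bigoplus_{i=1}^3\Br(E'\otimes_EE_i)\Big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_n^*=\Hom(\mu_n,\Z/n\Z)$, and identify it with $\Z/n\Z$ as a group. A nontrivial cyclic subgroup $H\neq\langle\tau\rangle$ of $G$ is generated by an integer $g$ such that $g^{|H|}-1$ has 2-adic valuation exactly $r$. So the Tate cohomology of $H$ vanishes on $\mu_n$ and on $\mu_n^*$.

Map $\check P=\Z[G]x\oplus\Z y$ onto $\mu_n^*$ by $x\mapsto1$, $y\mapsto n/2$, and let $\check F$ be the kernel. This map is onto on $H$-invariants for all $H$. Indeed, if $H\subset\langle\sigma\rangle$, the invariants of $\mu_n^*$ are norms; otherwise they are $0$ and $n/2$. Hence $H^1(H,\check F)=0$. The tori with cocharacter lattices $\check F\subset\check P$ thus form a flasque resolution of $\mu_n^*\otimes\mu_n=\Z/n\Z$. On characters we get $0\to\hat P\to\Lambda\to\mu_n\to0$, whence an exact sequence
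$$
0\to H^1(G,\Lambda)\to H^1(G,\mu_n)\to H^2(G,\hat P)\to H^2(G,\Lambda)\to H^2(G,\mu_n).
$$

By inflation, $H^i(G,\mu_n)\cong H^i(\langle\tau\rangle,\mu_{2^s})\cong\Z/2\Z$ for $i=1,2$. For $i=2$, restriction to $H^2(\langle\tau\rangle,\mu_n)=\{\pm1\}$ is injective. Next, the cyclic groups $\langle\sigma\rangle$ and $\langle\tau\sigma\rangle$ generate $G$ and have trivial $H^1$ on $\mu_n$. It follows that $H^2(G,\hat P)=\Hom(G,\Q/\Z)$ injects into $H^2(\langle\sigma\rangle,\Lambda)\oplus H^2(\langle\tau\sigma\rangle,\Lambda)$. These facts give (1), and (2) for $H=G$. The same argument applies to any non-cyclic $H$, over which $\hat P$ is the sum of $\Z$ and a free module. For cyclic $H$ there is nothing to prove.

The kernel in (3) is $H^1(E',Q)$, where $Q=(\prod_iR_{E_i|E}\Gm)/\Gm$. Put $c=n/4$, so that $c$ is even and $\sigma=1+2c$. The elements
$$
-(1+c)(1+\tau)x,\qquad(1+\tau\sigma)x+y,\qquad c(1+\sigma)x-y
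$$
lie in $\check F$ and are fixed by $\tau$, $\tau\sigma$, $\sigma$ respectively. Their orbit sums add up to zero, so they define a homomorphism $Q\to F$. In the quotient of $\check P\otimes\Z_2$ by the submodule they generate we find successively $\tau x=-x$, $\sigma x=x+y$, $2y=0$ and $y=2cx$. This quotient has order at most $n$, so the submodule is $\check F\otimes\Z_2$. Both tori have dimension 5. Thus $Q\to F$ is an isogeny of odd degree, and it induces an isomorphism on the groups $H^1$, which are killed by 4.
\end{proof}

From now on $K$ is a finitely generated extension of $\Q$ of transcendence degree $d$, and $X$ is a smooth affine model of $K$ over $\Q$ with \'etale coordinates $z_1,\dots,z_d$.

\begin{prop}\label{dyadic}
If $K$ is locally special and $d\geq1$, then $H^1(K_v,F)$ is infinite for some discrete valuation $v$ with finitely generated residue field of characteristic $2$.
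\end{prop}

\begin{proof}
Embed $K$ in a special finite extension $\Omega$ of $\Q_2$. Enlarging $\Omega$, we may assume $\Gal(\Omega(\mu_n)|\Omega)=V$. Let $\pi$ be a uniformizer and $\F$ the residue field of $\Omega$. Let $\cK$ be the completion of $\Omega(t_1,\dots,t_d)$ for the monomial valuation with
$$
v(\pi)=2,\qquad v(t_1)=1,\qquad v(t_i)=0\quad(i>1).
$$
Its residue field is $\F(\theta,t_2,\dots,t_d)$, where $\theta$ is the class of $t_1^2/\pi$.

We first show that $\cK$ is a completion of $K$. The image of $X(\Omega)$ in $\Omega^d$ is open and nonempty, so it contains a point $(a_i)$ with $\Q_2(a_1)=\Omega$. For large $N$ the point $(a_i+2^Nt_i)$ lifts to $X(\cK)$. Its coordinates are algebraically independent, so we get an embedding $K\subset\cK$. The closure of $K$ contains $\Q_2$ and $a_1+2^Nt_1$. For large $N$ it contains $a_1$ by Krasner's lemma. It then contains $\Omega$ and all the $t_i$, so it equals $\cK$.

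Let $\chi$ be the unramified quadratic character of $\Omega$. For a monic irreducible $f\in\F[\theta]$ of odd degree, choose a unit $\tilde f\in\cK$ lifting it and consider the quaternion class $(\chi,\tilde f)\in\Br\cK$. A unit is a norm from an unramified extension if and only if its residue is a norm. Each $f$ stays prime over the quadratic extension of $\F$, so norms have even order along it. Hence these classes are pairwise distinct.

Let $\Omega'|\Omega$ be any quadratic extension. If it is unramified, it kills $\chi$. If it is ramified with uniformizer $\pi'$, then $\theta$ is the residue of $(t_1/\pi')^2$ up to a factor in $\F^\times$. As $\F$ is perfect of characteristic 2, every $f$ becomes a square in the residue field of $\cK\Omega'$. In both cases $\cK\Omega'$ splits $(\chi,\tilde f)$. We conclude by Lemma \ref{cyclo} (3).
\end{proof}

\begin{exam}\label{gauss}\rm
Let $K=\Q(t)$, $n=8$, and let $v$ be the 2-adic Gauss valuation. The infinitely many quadratic characters $\chi$ of $\F_2(t)$ lift to unramified characters of $K_v$. Since 2 is a uniformizer, the classes $(\chi,2)\in\Br K_v$ are distinct. In each of the fields $\Q_2(\sqrt{-1})$ and $\Q_2(\sqrt{\pm2})$, the number 2 is a square times a principal unit. So each of the three quadratic extensions splits $(\chi,2)$. By Lemma \ref{cyclo} (3), (A) and (\ref{key}), the group $\Delta(\Q(t),\{v\},\Z/8\Z)$ is infinite.
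\end{exam}

It remains to bound the defect when $K$ is not locally special.

\begin{prop}\label{notlocal}
Assume $K$ is not locally special. Let $v$ be a discrete valuation of $K$ with residue field $\kappa$, and suppose $K_v$ is special.
\begin{enumerate}
\item The extension $K_v(\mu_n)|K_v$ is unramified.
\item If $\kappa$ is algebraic over a finite or global field, then $H^1(K_v,F)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Neither $\Q_\ell$ with $\ell$ odd nor any extension of it is special. So $\kappa$ has characteristic 0 or 2. In characteristic 0, part (1) is clear. Part (2) then follows from Lemma \ref{cyclo} (2) and the inequality (\ref{bound}), whose proof is valid for every $d$. Assume from now on that ${\rm char}\,\kappa=2$, and put $G=\Gal(K_v(\mu_n)|K_v)$.

\smallskip
{\em Step 1: reduction to a divisorial valuation.} Consider the algebraic extensions of $K_v$ that have ramification index 1 and purely inseparable residue extension, and are linearly disjoint from $K_v(\mu_n)$. Take a maximal one. Its residue field is perfect. Otherwise, let $\pi$ be a uniformizer and $a$ a unit with non-square residue. As $b$ runs through representatives of the infinitely many residue classes, the elements $a(1+\pi b)$ lie in distinct square classes. Adjoining the square root of a suitable one would contradict maximality. Let $\cK$ be the completion of this maximal extension. Its residue field is the perfect closure $\kappa^{\rm perf}$, and $\cK(\mu_n)|\cK$ has the same Galois and inertia groups as $K_v(\mu_n)|K_v$.

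Let $t_1,\dots,t_j\in\cK$ be the Teichm\"uller lifts of a transcendence basis of $\kappa$, and let $\cK_0$ be the algebraic closure of $\Q(t_1,\dots,t_j)$ in $\cK$. It contains $2^i$-th roots of the $t$'s for all $i$, so by Hensel's lemma its residue field is $\kappa^{\rm perf}$. Then $\cK$ is finite over the closure of $\cK_0$, and equal to it by Krasner's lemma. By Lemma \ref{points}, $X(\cK_0)\neq\emptyset$.

Let $K'\subset\cK_0$ be a sufficiently large finite extension of $\Q(t_1,\dots,t_j)$. Then $X(K')\neq\emptyset$, so by Lemma \ref{points} neither $K'$ nor any finite extension of it is locally special. The valuation $v$ on $K'$ extends the Gauss valuation, so its ring is a localization of a finitely generated $\Z$-algebra. Finally, $K'(\mu_n)|K'$ has group $G$, the valuation extends uniquely, the residue extension is separable, and the inertia group is that of $\cK(\mu_n)|\cK$. For this it suffices that uniformizers and a generator of the residue extension, together with its minimal polynomial, be defined at the level of $K'$.

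\smallskip
{\em Step 2: proof of {\rm(1)}.} Suppose the inertia group is nontrivial. It then meets $V$ nontrivially. Replace $K'$ by the fixed field of $V$ in $K'(\mu_n)$. Now $K'(\mu_n)=K'(\zeta)$ has ramification index $e$ and residue degree $f\leq2$ over $K'$, with $ef=4$. Let $\pi$ and $y$ be uniformizers of $K'$ and $K'(\zeta)$. Let $z$ be an integral element whose residue $\bar z$ generates the residue extension.

Write the valuation ring as $R_{(\pi)}$, with $R$ finitely generated over $\Z$. After inverting finitely many elements, $R$ and $R/\pi R$ are regular domains, and each element of a given finite subset of $K'^\times$ is a unit of $R$ times a power of $\pi$. We apply this to the nonzero elements among the following: the number 2, the coefficients of the minimal polynomials of $\zeta$, $z$ and $y^e/\pi$, and the coordinates of $y$ and $z$ in the basis $(\zeta^i)$.

Since $f\leq 2$, Chebotarev's theorem for $R/\pi R$ \cite{serrezeta} gives a maximal ideal $\mathfrak m\ni\pi$ modulo which the minimal polynomial of $\bar z$ stays irreducible. Complete $\pi$ to a regular system of parameters of $R_{\mathfrak m}$ and divide by the other parameters. We get a discrete valuation ring of characteristic 0 with uniformizer $\pi$ and finite residue field. Let $\Omega|\Q_2$ be the fraction field of its completion. The images of $y$ and $z$ show that $\Omega(\zeta)|\Omega$ has ramification index at least $e$ and residue degree at least $f$. Its Galois group is contained in $V$, hence equal to $V$. So $\Omega$ is special, and the smooth model $\Spec(R\otimes\Q)$ of $K'$ has an $\Omega$-point. By Lemma \ref{points} the field $K'$ is locally special, a contradiction.

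\smallskip
{\em Step 3: proof of {\rm(2)}.} By (1), $\kappa$ has a non-cyclic Galois extension, so $j=1$. Let $K'$ be as in Step 1. Its residue field $\kappa'$ is a global field, and the residue extension of $K'(\mu_n)|K'$ is Galois with group $G$. We claim that all its decomposition groups are cyclic.

If not, replace $K'$ by the fixed field of a non-cyclic one. Then some place $\mathfrak p$ of $\kappa'$ extends uniquely, with ramification index $e>1$ and residue degree $f$, where $ef=[K'(\mu_n):K']$. Let $w$ be the rank 2 valuation of $K'$ composed of $v$ and $\mathfrak p$. By resolution of arithmetic surfaces \cite{lipman}, there is a regular local ring $R\subset K'$ with parameters $\pi,t$ such that $R_{(\pi)}$ and $R/\pi R$ are the valuation rings of $v$ and $\mathfrak p$.

Let $v_N$ be the monomial valuation on $R$ with $v_N(\pi)=N$ and $v_N(t)=1$. It is discrete, and its residue field is purely transcendental over $\F_{\mathfrak p}$. A nonzero element of $R$ can be written as $\pi^a(t^bu+\pi h)$ with $u\in R^\times$ and $h\in R$. Its value is $(a,b)$ for $w$, and $aN+b$ for $v_N$ once $N>b$. So, for large $N$, any finitely many $w$-integral elements of $K'$ are $v_N$-integral with the same residues.

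Choose $y,z\in K'(\mu_n)$ lifting a uniformizer and a generator of the residue field at the place above $\mathfrak p$. Since $w$ extends uniquely, the minimal polynomials of $y^e/t$ and $z$ are $w$-integral. The first has unit constant term, and the second reduces to a power of an irreducible polynomial of degree $f$. The same holds at $v_N$ for large $N$. Hence $K'(\mu_n)|K'$ has ramification index at least $e$ and residue degree at least $f$ at $v_N$. So $K'_{v_N}$ is special and $K'_{v_N}(\mu_n)|K'_{v_N}$ is ramified. This contradicts (1) for $K'$, and proves the claim.

Purely inseparable extensions do not change decomposition groups, and $\kappa'\subset\kappa^{\rm perf}$. So the residue extension of $K_v(\mu_n)|K_v$ descends to every large global subfield $\kappa_0\subset\kappa$, with cyclic decomposition groups. By (B), (D) and Lemma \ref{cyclo} (2), $H^1(\kappa_0,F)=0$. Passing to the limit and using (C), we get $H^1(K_v,F)=0$.
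\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By Lemma \ref{cyclo} (1), Theorem \ref{main} applies to $\Z/n\Z$ over $K$. It gives (1) for $d\geq3$, and the unboundedness in (2). For locally special $K$, part (1) follows from Proposition \ref{dyadic}, (A) and (\ref{key}).

Suppose that $K$ is not locally special and $d\leq2$. Let $v$ be a discrete valuation with $K_v$ special; the others contribute nothing to (\ref{key}). By Abhyankar's inequality, either its residue field is algebraic over a finite or global field, or $d=2$ and the residue field is finitely generated. In the first case $H^1(K_v,F)=0$ by Proposition \ref{notlocal} (2). In the second, $H^1(K_v,F)$ is finite by Proposition \ref{notlocal} (1), (C) and (A). This proves (2) and (3).
\end{proof}

\end{document}
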